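\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\BN}{\mathbb N}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\fE}{\mathfrak E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Connectedness of moduli of sheaves on $\BP^3$]
{Connectedness of the moduli of sheaves on $\BP^3$\\ for large second Chern class}
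\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the moduli space of Gieseker semistable sheaves on $\BP^3$ with any given rank, $c_1$ and $c_3$
is connected once $c_2$ is large. When the rank is coprime to $c_1$, we obtain connectedness for large $c_2$
and all but $O(c_2)$ values of $c_3$, and we bound the number of connected components independently of $c_2$ and $c_3$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The connectedness problem}

Let $M(r,c_1,c_2,c_3)$ be the projective moduli space of Gieseker semistable sheaves of rank $r$ with Chern classes
$c_1,c_2,c_3$ on the complex projective space $\BP^3$. This paper is about whether it is connected.

\sssec{}

Two classical theorems suggest that it should be. For $r=1$ the moduli space is a Hilbert scheme, which is connected
by Hartshorne \cite{Ha}. On a surface, Gieseker and Li \cite{GL1,GL2} and O'Grady \cite{OG} proved that the moduli space
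of sheaves of any given rank and determinant is irreducible for large $c_2$.

On $\BP^3$ irreducibility fails: Ein \cite{Ein} showed that already in rank two the number of irreducible components is
unbounded as $c_2$ grows. Connectedness is the natural substitute.

\sssec{}

The results in the literature concern special Chern classes in low rank. Jardim, Markushevich and Tikhomirov \cite{JMT}
proved that $M(2,0,2,0)$ is connected, and Almeida, Jardim and Tikhomirov \cite{AJT} did the same for $M(2,-1,2,c_3)$.
Schmidt \cite{Sch} proved irreducibility for $r\le 4$ when $c_3$ is maximal; for a nearly maximal case see \cite{AJO}.
The recent paper \cite{ABJR} studies the series $M(2,-1,1,c_3)$, and lists connectedness among the basic questions
that remain open on $\BP^3$.

\ssec{The results}

We answer the question for large $c_2$, in every rank.

\begin{thm} \label{t:main}
For every $r\ge 2$ and $c_1$ there are constants $\gamma,\eps>0$ such that $M(r,c_1,c_2,c_3)$ is connected whenever
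$$c_2\ge\gamma \quad\text{and}\quad c_3\le \eps\, c_2^{3/2}.$$
In particular, for fixed $r,c_1,c_3$ it is connected for all sufficiently large $c_2$.
\end{thm}

In the coprime case we can say more.

\begin{thm} \label{t:coprime}
Suppose that $\gcd(r,c_1)=1$. There is a constant $\gamma$, depending only on $r$ and $c_1$, with the following properties.

\smallskip\noindent{\em (a)} $M(r,c_1,c_2,c_3)$ is connected whenever $c_2\ge \gamma$ and $c_3\le c_2^2-\gamma c_2$.

\smallskip\noindent{\em (b)} For all $c_2$ and $c_3$, it has at most $\gamma$ connected components.
\end{thm}

\begin{rem}
In the coprime case, Proposition \ref{p:normal form} shows that for large $c_2$ the moduli space is empty unless
$c_3\le c_2^2+O(c_2)$. So (a) omits only $O(c_2)$ values of $c_3$. We do not decide connectedness outside the ranges stated
in the two theorems; in particular, we do not settle it for small $c_2$.
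\end{rem}

\ssec{The method}

\sssec{}

Every connected component contains a sheaf $K$ fixed by a Borel subgroup. We prove two facts about such sheaves.
First, the reflexive hull $E$ of $K$ lies in a bounded family that does not depend on $c_2$, so that almost all of $c_2$
is carried by the one-dimensional quotient $E/K$. Second, in the range of Theorem \ref{t:main}, the zero-dimensional part
of $E/K$ has length at least of order $c_2^{3/2}$.

\sssec{}

These spare points can be spent. Generic trivializations of $E$ with poles of bounded degree form an open subset of
a vector space. Passing from one to another moves the one-dimensional part of $E/K$ at a cost of only $O(c_2)$ points.
In this way we connect $K$ to a sheaf whose defect is a single plane curve together with points.

It remains to compare finitely many hulls. We do this with an argument of Gieseker and Li \cite{GL1},
again at a cost of $O(c_2)$ points.

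The other borrowed tool is distraction, introduced by Hartshorne \cite{Ha} and applied to modules by Pardue \cite{Pa}.

\ssec{Conventions}

\sssec{}

We fix $r\ge2$ and $c_1$. Unless we say otherwise, bounds and implied constants depend only on these two numbers.

For a torsion-free sheaf $F$ put $\mu(F)=c_1(F)/\rk F$ and $\nu(F)=\operatorname{ch}_2(F)/\rk F$. Let $P_F$ be the Hilbert
polynomial and $p_F=P_F/\rk F$. Comparing the $p_F$ amounts to comparing the triples $(\mu,\nu,\chi/\rk)$ lexicographically.
``Semistable'' means Gieseker semistable, and $\mu$-semistable sheaves are torsion-free.

We call $F$ \emph{full} if $F^{**}/F$ has no non-zero subsheaf of finite length. We write $F^+$ for the smallest
full sheaf between $F$ and $F^{**}$.

\sssec{}

We use the following standard facts; our general reference is \cite{HL}.

\smallskip\noindent(i) The $\mu$-semistable sheaves with a given Hilbert polynomial form a bounded family.

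\smallskip\noindent(ii) Purity, reflexivity and $\mu$-semistability are open in flat families. So is the condition that all
non-zero torsion-free quotients $F'$ satisfy $p_{F'}\ge q$, for a given polynomial $q$.

\smallskip\noindent(iii) (Grothendieck's lemma.) The torsion-free quotients, with slope bounded above, of the members of a
bounded family form a bounded family.

\smallskip\noindent(iv) (Grauert--M\"ulich.) Let $a_1\ge\dots\ge a_s$ be the splitting type of a torsion-free sheaf on a
general line. If $a_i-a_{i+1}\ge2$, the sheaf has a unique saturated subsheaf of type $(a_1,\dots,a_i)$. In particular,
$|a_i-\mu|\le s$ for a $\mu$-semistable sheaf.

\sssec{} \label{sss:critical}

Let $F$ be $\mu$-semistable of rank $r$. A saturated subsheaf $F'$ with $0<\rk F'<r$ and $\mu(F')=\mu(F)$ will be called
\emph{critical}. By (iii), the critical subsheaves are parametrized by a scheme of finite type.
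\emph{This scheme has dimension at most $r^2$}, because Jordan--H\"older filtrations give $\dim\Hom(F',F/F')\le r^2$.

We call $F$ \emph{$2$-stable} if moreover $\nu(F')<\nu(F)$ for every critical $F'$. This implies stability, and is
unaffected by changing $F$ at finitely many points.

\section{Sheaves fixed by a Borel subgroup}

\ssec{Fixed points}

Let $B_n$ be the group of linear substitutions of $x_0,\dots,x_n$ that fix $x_0$ and preserve each span
$\la x_0,\dots,x_i\ra$. It is a Borel subgroup of $\operatorname{PGL}_{n+1}$. On $\BP^3$ we write $x,y,z,w$ for the
coordinates and $B$ for $B_3$. The non-empty proper closed $B$-invariant subsets are
$$H=\{x=0\},\qquad L=\{x=y=0\},\qquad \{x=y=z=0\}.$$

\begin{lem} \label{l:fixed}
Every connected component of $M(r,c_1,c_2,c_3)$ contains a $B$-equivariant sheaf.
\end{lem}

\begin{proof}
Borel's fixed point theorem gives a polystable sheaf whose isomorphism class is fixed by $B$. Since $B$ is connected, the
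class of each stable summand $K$ is fixed. The pairs $(g,\,g^*K\simeq K)$ form a central extension of $B$ by $\BG_m$.
This is a connected solvable group, so the identity character of $\BG_m$ extends to a maximal torus and then to the
whole group. Hence the extension splits.
\end{proof}

\ssec{The reflexive hull}

Let $n\in\{2,3\}$. Let $F$ be a $B_n$-equivariant torsion-free sheaf on $\BP^n$ with generic splitting type
$a_1\ge\dots\ge a_s$. Put $D=\{x_0=0\}$. The translations $x_i\mapsto x_i+t_ix_0$ ($i\ge1$) act simply transitively on
$\BP^n-D$. So $F=W\otimes\CO$ there, where $W$ is the space of translation-invariant sections.

\begin{lem} \label{l:hull}
{\em (a)} $W\otimes\CO((a_s-s)D)\subset F^{**}\subset W\otimes \CO((a_1+s)D)$.

\smallskip\noindent{\em (b)} If $s$ and the $|a_i|$ are bounded, then $F^{**}$ lies in a bounded family.
\end{lem}

\begin{proof}
\noindent{\bf Step 1.} Let $\CV$ be a bundle of rank $s$ on $\BP^1$, equivariant for the translations of $\BA^1$, whose
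summands all have degree $\ge0$. We claim that an invariant section $\lambda$ over $\BA^1$ has a pole of order at most
$s-1$ at infinity.

For $s=1$ the invariant section is regular. For $s>1$, the first Harder--Narasimhan piece is a line bundle tensored with a
unipotent representation. So it contains an invariant line subbundle $\CV_1$, of degree $a\ge0$, and the summands of
$\CV/\CV_1$ have degree $\ge0$. By induction, the image of $\lambda$ in $\CV/\CV_1$ has a pole of order at most $s-2$.
Lift this image to $\sigma\in H^0(\CV(s-2))$. Then $\sigma-\lambda$ is a polynomial times the invariant section of $\CV_1$.
Its derivative equals that of $\sigma$, so it has degree at most $a+s-2$. The polynomial therefore has degree at most
$a+s-1$, which proves the claim.

\medskip\noindent{\bf Step 2.} The sheaf $F$ is locally free outside $\{x_0=x_1=0\}$. The line $\ell=\{x_2=\dots=x_n=0\}$ has
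an open orbit in the Grassmannian, so $F|_\ell$ has the generic splitting type. Step 1, applied to twists of $F|_\ell$ and
of its dual, gives (a) on $\ell$.

Let $U\subset B_n$ consist of the substitutions $x_i\mapsto x_i+t_ix_1$ ($i\ge2$). Its action identifies $\{x_1\ne0\}$
with $U\times(\ell\cap\{x_1\neq0\})$. So (a) holds on $\{x_1\ne0\}$. It also holds off $D$, and hence everywhere by reflexivity.

\medskip\noindent{\bf Step 3.} The group $U$ acts on $W$ by $\exp(\sum t_i\xi_i)$, for commuting nilpotent operators $\xi_i$.
On $\{x_1\ne0\}$ the sheaf $F$ is generated by its $U$-invariant sections. These have the form
$$\exp\Bigl(-\sum_{i\ge2}\frac{x_i}{x_1}\,\xi_i\Bigr)\,\lambda(x_0/x_1),$$
where $\lambda$ is a Laurent polynomial with values in $W$. By (a), those with $\lambda$ of bounded degree suffice.

Thus $F^{**}$ is the hull of a subsheaf of $W\otimes\CO((a_1+s)D)$ generated by sections of bounded degree. Such subsheaves
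form a bounded family, and so do their hulls.
\end{proof}

By Grauert--M\"ulich, the hulls of the $B$-equivariant $\mu$-semistable sheaves on $\BP^3$ of rank at most $r$ and slope
$c_1/r$ therefore form a bounded family.

\ssec{A lower bound for the Euler characteristic}

\begin{prop} \label{p:estimate}
There is $\eps_0>0$ with the following property. Let $S$ be a full $B$-equivariant $\mu$-semistable sheaf of rank at most
$r$ and slope $c_1/r$. If $c_2(S)$ is large, then $\chi(S)\ge\eps_0\,c_2(S)^{3/2}$.
\end{prop}

\begin{proof}
Put $E=S^{**}$ and $Q=E/S$. The sheaf $Q$ is pure, is supported on $L$, and has degree $\delta=c_2(S)+O(1)$. Choose a bounded
$m$ such that $E(m)$ is globally generated. Then $h=h^0(E(m))$ is bounded.

The direct image of $Q$ under $(z:w)$ is a vector bundle $\CV$ of rank $\delta$ on $\BP^1$, equivariant for the
substitutions $w\mapsto w+tz$. Let $\Lambda$ be its space of invariant sections over $\{z\ne0\}$, so that $\dim\Lambda=\delta$.

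The bundle $\CV$ is generated by the sections $x^ay^b\sigma$ of $\CV(m+a+b)$, for $\sigma\in H^0(E(m))$. Our substitutions
fix $x,y,z$, and their infinitesimal generator is nilpotent of order at most $h$ on $H^0(E(m))$. Hence
\begin{equation} \label{e:generators}
x^ay^b\sigma=z^{m+a+b}\sum_{i<h}(w/z)^i\lambda_i,\qquad \lambda_i\in\Lambda.
\end{equation}
Let $\Lambda_k$ be the span of the coefficients that occur for $a+b\le k$. These subspaces exhaust $\Lambda$, and
$\dim\Lambda_k\le h^2(k+1)^2$.

Choose a basis of $\Lambda$ adapted to this filtration, with levels $k_1\le\dots\le k_\delta$. Then $k_i\ge\sqrt i/h-1$.
By \eqref{e:generators}, this basis embeds $\CV$ in $\bigoplus_i\CO(h-m-k_i)$. So
$$\chi(Q)=\chi(\CV)\le -\frac{2}{3h}\,\delta^{3/2}+O(\delta).$$
Since $\chi(E)$ is bounded, the proposition follows.
\end{proof}

\ssec{Distraction} \label{ss:distraction}

\sssec{}

Let $K$ be a $B$-equivariant torsion-free sheaf, and put $S=K^+$ and $E=K^{**}$. The diagonal torus acts simply
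transitively on $\{xyzw\ne0\}$. Let $W$ now denote the space of torus-invariant sections of $E$ over this set. Multiplying
by a power of $xyzw$, we embed a twist of $E$ in $W\otimes\CO$. For each $F\in\{K,S,E\}$ this identifies $\Gamma_*(F)$ with a submodule
$$\bigoplus_{\alpha\in\BN^4}F_\alpha\, x^{\alpha_1}y^{\alpha_2}z^{\alpha_3}w^{\alpha_4}\subset W[x,y,z,w],$$
where the subspaces $F_\alpha\subset W$ increase with $\alpha$. Put
\begin{equation} \label{e:p alpha}
q_\alpha=w^{\alpha_4}\prod_{0\le i<\alpha_1}(x-itw)\prod_{0\le i<\alpha_2}(y-itw)\prod_{0\le i<\alpha_3}(z-itw).
\end{equation}
The $q_\alpha$ form a basis of the polynomial ring for every $t$. We have $xq_\alpha=q_{\alpha+e_1}+\alpha_1t\,q_{\alpha+e_4}$,
and similarly for $y$ and $z$. So $\bigoplus F_\alpha q_\alpha$ is a submodule. We obtain flat families
$$K_t\subset S_t\subset E_t,\qquad t\in\BA^1,$$
with flat quotients, which reduce to the given sheaves at $t=0$.

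\sssec{}

A \emph{point condition} on a torsion-free sheaf is a point where it is locally free, together with a hyperplane in the
fiber. Sets of $N$ point conditions at distinct points form an irreducible variety. Each such set cuts out a subsheaf of colength $N$.

\begin{lem} \label{l:distraction}
Let $t\neq0$.

\smallskip\noindent{\em (a)} $K_t$ is a flat limit of subsheaves of $S_t$ cut out by point conditions at distinct points.

\smallskip\noindent{\em (b)} $E_t/S_t$ is annihilated by the ideal of a reduced union of lines.
\end{lem}

\begin{proof}
Work in the chart $w=1$. For $\beta\in\BN^3$ put $F_\beta=\bigcup_dF_{(\beta,d)}$. The polynomial $q_\beta$ vanishes at the
point $t\beta'$ unless $\beta\le\beta'$, and does not vanish at $t\beta$. By induction on $\beta$,
\begin{equation} \label{e:values}
F_t=\{f\in W[x,y,z]\ :\ f(t\beta)\in F_\beta\ \text{ for all }\beta\in\BN^3\}.
\end{equation}

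The sheaf $S/K$ is supported at the origin of the chart, so its length is $N=\sum_\beta\dim S_\beta/K_\beta$. This is also the
length of $S_t/K_t$. By \eqref{e:values}, $K_t$ is cut out in $S_t$ by $N$ independent conditions $\theta_i(f(u_i))=0$,
with $\theta_i\in W^*$ and $u_i\in\BA^3$. Independence is an open condition, and general pairs $(u_i,\theta_i)$ are point
conditions at distinct points. This proves (a).

Since $E/S$ is supported on $L$, we have $S_\beta=E_\beta$ for all $(\beta_1,\beta_2)$ outside a finite set. So
\eqref{e:values} gives (b) in the chart. Multiplication by $w$ is injective on $\bigoplus E_\alpha/S_\alpha$, because
$E/S$ is pure, and it acts in the same way for all $t$. So (b) holds globally.
\end{proof}

\section{Sheaves with spare points} \label{s:spare}

We now fix $c_2$ and $c_3$ as well, and write $M$ for the moduli space. Let $P$ be the corresponding Hilbert polynomial,
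$p=P/r$, and $\chi=P(0)$. By Riemann--Roch,
\begin{equation} \label{e:RR}
\chi=c_3/2+O(|c_2|+1).
\end{equation}

\ssec{The component attached to a sheaf}

\sssec{}

Let $S$ be a torsion-free sheaf with $P_S=P+N(S)$ for an integer $N(S)$. Let $\rho(S)$ be the largest number such that
$p_{S'}\ge p+\rho(S)$ for all non-zero torsion-free quotients $S'$ of $S$, or $-\infty$ if there is none.
We say that $S$ is \emph{good} if
$$\rho(S)\ge0\quad\text{and}\quad N(S)\ge r^4.$$
This is an open condition, and good sheaves are $\mu$-semistable. A $2$-stable sheaf with $N(S)\ge r^4$ is good.

\begin{lem} \label{l:general points}
If $S$ is good, then $N(S)$ general point conditions cut out a semistable subsheaf $K\subset S$.
\end{lem}

\begin{proof}
Say that a point condition \emph{misses} a subsheaf if the subsheaf satisfies it. The conditions that miss a given
non-zero subsheaf form a proper closed subset. By Sect.~\ref{sss:critical}, we may assume that each critical subsheaf is
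missed by at most $r^2$ of our conditions. We may also assume that none of them misses the first Harder--Narasimhan piece $S_1$ of $S$.

A proper torsion-free quotient $K'\neq0$ of $K$ is the image of $K$ in a torsion-free quotient $S'=S/S''$. We have
$P_{K'}=P_{S'}-n$, where $n$ is the number of conditions that miss $S''$. We must show that $p_{K'}\ge p$.

This is clear if $p_{S'}-p$ is not constant. Otherwise $S''$ is critical, so $n\le r^2$, and we are done if $p_{S'}\ge p+r^2$.

Suppose that $p_{S'}<p+r^2$. All Harder--Narasimhan factors of $S'$ have reduced polynomial at least $p$, so all of them
have reduced polynomial less than $p+r^3$. On the other hand, $p_{S_1}\ge p_S\ge p+r^3$. Hence $S_1\subset S''$, and $n=0$.
\end{proof}

The semistable sheaves cut out of $S$ by point conditions form an irreducible family. We denote by $[S]$ the connected
component of $M$ that contains them. For a semistable $K$ with $P_K=P$, we also write $[K]$ for its component.

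\begin{lem} \label{l:invariance}
{\em (a)} $[S]$ is constant in a flat family of good sheaves over a connected base.

\smallskip\noindent{\em (b)} Let $S_1\subset S$ have finite colength $k$, with $N(S_1)\ge r^4$. Suppose that $S$ is $2$-stable
or that $\rho(S)\ge k$. Then $S_1$ is good and $[S_1]=[S]$.
\end{lem}

\begin{proof}
Over an irreducible base, the choices of a member of the family and of point conditions on it form an irreducible variety.
This gives (a).

In (b), every subsheaf of colength $k$ is good. These subsheaves form a connected scheme $\Quot^k(S)$. Indeed, the
projectivization of the universal subsheaf over $\Quot^{k-1}(S)\times\BP^3$ is proper with non-empty connected fibers, and it
surjects onto $\Quot^k(S)$. By (a), we may thus assume that $S_1$ is cut out by point conditions, and then the assertion is clear.
\end{proof}

\ssec{Families of kernels}

Our deformations will be kernels of maps that are only generically surjective. Such kernels need not form a flat family.

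\sssec{} \label{sss:kernels}

Let $V$ be an irreducible variety. Let $\psi:\mathcal F\to\mathcal T$ be a map of $V$-flat sheaves on $\BP^3\times V$.
Assume that for every $v$ the sheaf $F_v$ is torsion-free, $\dim T_v\le1$, and $\psi_v$ has finite cokernel, i.e.,
a cokernel of finite length. The last condition is open in $v$. Put $K_v=\ker\psi_v$.

\begin{lem} \label{l:kernels}
Let $v,v'\in V$.

\smallskip\noindent{\em (a)} There is a flat family over a smooth connected curve, two of whose fibers are subsheaves of finite
colength in $K_v$ and $K_{v'}$. Its Euler characteristic is at least $\chi(F_v)-\chi(T_v)$.

\smallskip\noindent{\em (b)} Suppose that $P_{F_v}-P_{T_v}=P+N_1$ with $N_1\ge r^4$. Suppose that each $K\in\{K_v,K_{v'}\}$ is
$2$-stable or satisfies $\rho(K)\ge N(K)-N_1$. Then $[K_v]=[K_{v'}]$.
\end{lem}

\begin{proof}
We may replace $V$ by the normalization of an irreducible curve through $v$ and $v'$. Then the image $\mathcal I$ and the
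kernel $\mathcal K$ of $\psi$ are flat, being subsheaves of flat sheaves. For each $u\in V$ we have
$\mathcal K_u=\ker(F_u\to\mathcal I_u)$. The kernel of $\mathcal I_u\to T_u$ is supported on the finite set where $\psi_u$ is not
surjective, and it vanishes for general $u$. This proves (a). Part (b) follows from (a) and Lemma \ref{l:invariance},
after shrinking the curve to the locus of good sheaves.
\end{proof}

\ssec{Every component has spare points}

\begin{lem} \label{l:fill}
Let $K$ be $B$-equivariant, and either good or semistable with $P_K=P$. If $N(K^+)\ge r^4$, then $K^+$ is good and $[K^+]=[K]$.
\end{lem}

\begin{proof}
Put $S=K^+$. It is good because $\rho(S)\ge\rho(K)$. Take the families of Sect.~\ref{ss:distraction}. In the relative Quot
scheme of $S_t$ over $\BA^1$, let $Z$ be the closure of the locus of subsheaves cut out by $N(S)$ point conditions.
It is irreducible, so all its semistable points lie in $[S]$.

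By Lemma \ref{l:distraction}(a), for $t\ne0$ the variety $Z$ contains the subsheaves cut out of $K_t$ by $N(K)$ general
point conditions. For general $t$ these are semistable and lie in $[K_t]=[K]$.
\end{proof}

\begin{prop} \label{p:spare}
There is $\eps_1>0$ with the following property. If $c_2$ is large and $\chi\le\eps_1c_2^{3/2}$, then every connected
component of $M$ equals $[S]$ for a full, good, $B$-equivariant sheaf $S$ with $\rho(S)\ge\eps_1c_2^{3/2}$.
\end{prop}

\begin{proof}
If $\rk S'\le r$ and $p_{S'}-p$ is constant, then $c_2(S')\ge c_2/r-O(1)$. By Proposition \ref{p:estimate}, we can choose
$\eps_1$ so that for large $c_2$
\begin{equation} \label{e:factor}
p_{S'}\ge p+\eps_1c_2^{3/2}
\end{equation}
for all such $S'$ that are full, $B$-equivariant and $\mu$-semistable.

Let $K$ be as in Lemma \ref{l:fixed}. By \eqref{e:factor} and Lemma \ref{l:fill}, our component is $[K^+]$.

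Suppose that the component is $[S]$, where $S$ is good and is a direct sum of full equivariant sheaves. Replace each
summand by the associated graded of its Harder--Narasimhan filtration. The result is an equivariant flat degeneration of
$S$ with the same $\rho$, so it defines the same component. By Lemma \ref{l:fill} we may then replace each new summand $F$ by $F^+$.

This procedure increases the number of summands unless they are all semistable, so it stops after at most $r$ rounds.
At that point, \eqref{e:factor} applied to the summands gives the bound on $\rho(S)$.
\end{proof}

\section{Proof of the main theorem}

\ssec{Sheaves attached to plane curves}

\sssec{}

Let $F$ be $\mu$-semistable of rank $r$ and first Chern class $c_1$. For a map $\phi:F\to\CO(j)$ and a subscheme $Z$ of
dimension at most one, put
$$F\la\phi,Z\ra=\ker(F\to\CO_Z(j)).$$
This sheaf is again $\mu$-semistable. We use the same notation for $\phi:F\to\CO_H(j)$ and $Z\subset H$.

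\sssec{} \label{sss:generic}

We call $\phi$ \emph{generic} if its restrictions to $F$ and to all critical subsheaves are non-zero in the fiber at the
generic point of $H$.

Suppose that $\Phi\subset\Hom(F,\CO(m))$ generates $F^*$ at that point, and that $j\ge m+r^2$. Then a general element of
$\Phi\cdot H^0(\CO(j-m))$ is generic. Indeed, vanishing on a given critical subsheaf imposes at least $j-m+1>r^2$ linear conditions.

\sssec{}

Let $\phi:F\to\CO_H(j)$ be generic. Let $C\subset H$ be an irreducible reduced curve of degree $\delta=c_2-c_2(F)$, where $c_2$ is
large in terms of $(F,\phi)$.

The critical subsheaves of $F$ form a bounded family, so each of them maps onto $\CO_C(j)$ at the generic point of $C$.
Passing to $F\la\phi,C\ra$ thus lowers $\nu(F)$ by $\delta/r$, and lowers $\nu$ of each critical subsheaf by at least
$\delta/(r-1)$. So $F\la\phi,C\ra$ is $2$-stable. Moreover,
$$\chi(F)-\chi(\CO_C(j))=c_2^2/2+O(c_2),$$
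with a constant depending on $(F,\phi)$. Hence there is $\gamma$ such that $[F\la\phi,C\ra]$ is defined whenever
\begin{equation} \label{e:range}
c_2\ge\gamma,\qquad \chi\le c_2^2/2-\gamma c_2.
\end{equation}
By Lemma \ref{l:kernels}(b) it does not depend on $C$. We denote it by $[F,\phi]$.

\medskip

The theorem will follow from the next two propositions.

\begin{prop} \label{p:reduction}
There are a bounded family $\fE$ of $\mu$-semistable sheaves and an integer $j$ with the following property. If $c_2$ is
large and $\chi\le\eps_1c_2^{3/2}$, then every connected component of $M$ equals $[E\la\phi,C\ra]$, where $E\in\fE$, the map
$\phi:E\to\CO_H(j)$ is generic, $C\subset H$ is a curve, $E\to\CO_C(j)$ has finite cokernel, and $E\la\phi,C\ra$ is $2$-stable.
\end{prop}

\begin{prop} \label{p:independence}
For any two generic pairs $(F,\phi)$ and $(F',\phi')$ there is $\gamma$ such that $[F,\phi]=[F',\phi']$ in the range \eqref{e:range}.
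\end{prop}

\ssec{Deduction of Theorem \ref{t:main}}

The pairs $(E,\phi)$ with $E\in\fE$ and $\phi:E\to\CO_H(j)$ are covered by finitely many flat families over irreducible
varieties $V_i$. In each family that contains a generic pair, choose one, say $(E_i,\phi_i)$. These choices do not depend on $c_2$ or $c_3$.

Take a component $[E\la\phi,C\ra]$ as in Proposition \ref{p:reduction}, with $(E,\phi)\in V_i$. Apply Lemma \ref{l:kernels}(b)
over the open subset of $V_i\times|\CO_H(\deg C)|$ where the cokernel is finite. For large $c_2$ it shows that our
component is $[E_i,\phi_i]$.

By Proposition \ref{p:independence}, these finitely many components coincide when $c_2$ is large and $\chi\le\eps_1c_2^{3/2}$.
In view of \eqref{e:RR}, this proves the theorem. \qed

\ssec{Proof of Proposition \ref{p:reduction}}

\sssec{}

Let $\fE$ consist of the reflexive $\mu$-semistable sheaves that have the same Hilbert polynomial as a $B$-equivariant one,
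of rank $r$ and first Chern class $c_1$. It is bounded by Lemma \ref{l:hull}. Fix $m$ such that $E(m)$ and $E^*(m)$ are
globally generated for all $E\in\fE$, and fix
$$j\ge\max\bigl(m+r^2,\ c_1+(r-1)m\bigr).$$

The next lemma keeps our deformations inside the moduli space.

\begin{lem} \label{l:stability}
There is a constant $\kappa$ with the following property. Let $T$ be a quotient of $\CO(j)^R$ supported on finitely many
lines and points. Suppose that at the generic point of each of these lines $\ell$, the sheaf $T$ is a vector space over
$\BC(\ell)$ of dimension $k_\ell\le r$. Suppose that $k_\ell=1$ for at least $\kappa$ lines. Then for $E\in\fE$ and general
$\beta:E\to\CO(j)^R$, the map $E\to T$ has finite cokernel and $2$-stable kernel.
\end{lem}

\begin{proof}
Let $E'$ be $E$ or a critical subsheaf, and let $k$ be its rank. Let $\ell$ be one of the lines, with generic point $\eta$,
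and suppose that $E/E'$ is locally free at $\eta$. This excludes at most $n_0$ lines, for a constant $n_0$, and none if $E'=E$.
The fiber $E'(\eta)$ is then a $k$-dimensional subspace of $E(\eta)$.

We claim that the $\beta$ for which $E'(\eta)\to T_\eta$ does not have maximal rank form a set of codimension greater than $r^2$.
Choose $k_\ell$ summands of $\CO(j)^R$ that give a basis of $T_\eta$, and fix the other components of $\beta$. Now choose the
remaining components one at a time. At each of the first $\min(k,k_\ell)$ steps, the coordinates chosen so far vanish on some
non-zero $v\in E'(\eta)$, and it suffices that the next one not vanish on $v$. The map $\Hom(E,\CO(j))\to\BC(\ell)$ given by
evaluation at $v$ has rank at least $j-m+1>r^2$. The claim follows.

By Sect.~\ref{sss:critical}, a general $\beta$ has maximal rank for all such pairs $(E',\ell)$. Taking $E'=E$, we see that the cokernel is finite.

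Let $K$ be the kernel, and put $\delta=\sum k_\ell$. For critical $E'$ we have $\min(k,k_\ell)\ge kk_\ell/r$, with an excess of at
least $1/r$ when $k_\ell=1$. So the image of $E'$ in $T$ has degree at least $k\delta/r+\kappa/r-rn_0$. Therefore
$$\nu(K\cap E')-\nu(K)\le\nu(E')-\nu(E)-(\kappa/r-rn_0)/k.$$
This is negative if $\kappa$ is large enough.
\end{proof}

\sssec{Step 1}

Write the given component as $[S]$, with $S$ as in Proposition \ref{p:spare}, and let $E=S^{**}$. Replace $S\subset E$ by
$S_t\subset E_t$ for general $t$. By openness and Lemmas \ref{l:distraction}(b) and \ref{l:invariance}(a), the component is unchanged, and:
\begin{itemize}
\item $E\in\fE$ and $\rho(S)\ge\eps_1c_2^{3/2}$;
\item $Q=E/S$ is a pure sheaf of degree $\delta=c_2+O(1)$ on a reduced union of at most $\delta$ lines.
\end{itemize}
Since $E$ is locally free outside a finite set, $Q$ has rank at most $r$ on each line.

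\sssec{Step 2}

We trivialize $E$ generically. Choose $\alpha:\CO(-m)^r\to E$ invertible at the generic points of these lines. Its adjugate,
multiplied by a power of a general linear form, is a map $\beta_0:E\to\CO(j)^r$. The composition $\alpha\beta_0$ is
multiplication by a form that vanishes identically on none of the lines.

Let $T$ be the image of the map $\CO(j)^r\to Q(j+m)$ induced by $\alpha$. Since $Q$ is pure, the map $E\to T$ induced by $\beta_0$
has kernel $S$. It has finite cokernel, and $\chi(T)\le\chi(Q)+(j+m)\delta$.

\sssec{Step 3}

Select some of the lines, so that the ranks of $T$ on them add up to a number $\kappa'$ with $\kappa\le\kappa'<\kappa+r$.
Let $T_0$ be the maximal pure quotient of $T$ supported on the other lines. Split the restrictions of $T$ to the selected
lines, modulo torsion, into line bundles $T_1,\dots,T_{\kappa'}$. We obtain an injection
$$T\hookrightarrow T'=T_0\oplus T_1\oplus\dots\oplus T_{\kappa'}.$$

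Its cokernel is a quotient of $T_1\oplus\dots\oplus T_{\kappa'}$. The image of each summand is killed by a product of at most
$\delta$ linear forms that vanishes on all the other lines, but not identically on its own. So the cokernel has length at most $\kappa'\delta$.

Define $N_1$ by $P_E-P_{T'}=P+N_1$. Then $N(S)-N_1=\chi(T')-\chi(Q)\le O(c_2)$. Since $N(S)\ge r\rho(S)$, for large $c_2$ we have
\begin{equation} \label{e:cost}
\rho(S)\ge N(S)-N_1\quad\text{and}\quad N_1\ge r^4.
\end{equation}

Each $T_i$ is a quotient of $\CO(j)^r$. So $T'$ is a quotient of $\CO(j)^R$ with $R=r(\kappa'+1)$, and $S$ is the kernel of
the map $E\to T'$ given by $(\beta_0,\dots,\beta_0)$.

\sssec{Step 4}

Regard $(T_i)$ as a point in a product of Quot schemes of $\CO(j)^r$. Let the diagonal torus of $\GL_R$ act on it, and let
$\GL_4^{\kappa'}$ translate $T_1,\dots,T_{\kappa'}$ independently. Let $V_1$ be the closure of the orbit.

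The closure of the torus orbit contains a fixed point. This is a direct sum of twisted structure sheaves, on the same
reduced union of lines and with the same ranks. After a general translation we obtain a point of $V_1$ of the form
$$T''=\bigoplus_{i=1}^R\CO_{Z_i}(j).$$
Here each $Z_i$ is a union of lines and points, generically reduced along the lines, and $T''$ satisfies the hypotheses of
Lemma \ref{l:stability}. So for general $\beta$ the kernel $S'$ of $E\to T''$ is $2$-stable.

Apply Lemma \ref{l:kernels}(b) over the open subset of $V_1\times\Hom(E,\CO(j)^R)$ where the cokernel is finite.
By \eqref{e:cost}, we obtain $[S]=[S']$.

\sssec{Step 5}

Let $V_2$ be the closure of the $\GL_4^R$-orbit of $(Z_i)$ in the product of Hilbert schemes. Translate the $Z_i$ so that
they have no line in common. Then degenerate them into $H$ by the homotheties of $\BP^3-H$ with a general center.
The lines have pairwise distinct limits, whose union is a reduced curve $C\subset H$ of degree $\delta$. We obtain a point
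$(Z_i^0)\in V_2$ such that $\bigcap_i I_{Z_i^0}$ has finite colength in $I_C$.

Take a general $\phi:E\to\CO(j)$. It is generic by Sect.~\ref{sss:generic}. By Lemma \ref{l:stability}, the map
$E\to\CO_C(j)$ has finite cokernel, and $E\la\phi,C\ra$ is $2$-stable. The map
$$(\phi,\dots,\phi):E\to\bigoplus_i\CO_{Z_i^0}(j)$$
has finite cokernel as well, and its kernel has finite colength in $E\la\phi,C\ra$.

Lemma \ref{l:kernels}(b) over $V_2\times\Hom(E,\CO(j)^R)$, followed by Lemma \ref{l:invariance}(b), gives $[S']=[E\la\phi,C\ra]$. \qed

\ssec{Proof of Proposition \ref{p:independence}}

In this proof constants may depend on the finitely many sheaves and maps involved. Equalities of components are understood
to hold in the range \eqref{e:range} for some $\gamma$.

\sssec{Step 1}

The component $[F,\phi]$ does not depend on $\phi$. Indeed, multiplying $\phi$ by a non-zero form on $H$ does not change
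$F\la\phi,C\ra$ when $C$ is irreducible of large degree. So we may assume that two given maps have the same target. We then
apply Lemma \ref{l:kernels}(b) to the pencil that they span.

Write $F\approx F'$ if $[F,\phi]=[F',\phi']$. We must show that this equivalence relation on $\mu$-semistable sheaves has a single class.

\sssec{Step 2}

If $F'\subset F$ has finite colength, then $F'\approx F$ by Lemma \ref{l:invariance}(b).

Suppose that $F$ and $F'$ are fibers of a flat family $\mathcal F$ over a smooth connected curve. We may assume that the
curve is affine and that all fibers are $\mu$-semistable. For large $m'$, the sections of $\mathcal F^*(m')$ generate the duals
of both fibers at the generic point of $H$. By Sect.~\ref{sss:generic}, some map $\mathcal F\to\CO(j')$ is generic on both fibers.
So $F\approx F'$ by Lemma \ref{l:kernels}(b).

Combining these two cases with Lemma \ref{l:kernels}(a), we obtain:
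\begin{itemize}
\item[$(*)$] In a family as in Sect.~\ref{sss:kernels} with $\mu$-semistable $F_v$, all the kernels $K_v$ are equivalent.
\end{itemize}

\sssec{Step 3}

Let $C_0\subset H$ be a curve such that $\phi:F\to\CO_{C_0}(j')$ has finite cokernel. We claim that $F\la\phi,C_0\ra\approx F$.

Multiplying $\phi$ by a general form and using $(*)$, we may assume that $\phi$ is generic. It is then also generic on
$F_1=F\la\phi,C_0\ra$. For irreducible $C$ of large degree we have
$$F_1\la\phi,C\ra=F\la\phi,C_0+C\ra.$$
Now deform $C_0+C$ to an irreducible curve in $H$, and apply Lemma \ref{l:kernels}(b).

\sssec{Step 4}

Let $\phi:F\to\CO(j')$ be a map whose zero locus has dimension at most one. Let $Z$ be any subscheme of dimension at most
one. We claim that $F\la\phi,gZ\ra\approx F$ for general $g\in\GL_4$.

By \cite{Ha}, the Hilbert scheme of $Z$ is connected, and it contains the union of a plane curve (possibly empty) and a
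finite scheme. Join $Z$ to such a point by a chain of irreducible curves. The elements $g$ that carry one given irreducible
curve of $\BP^3$ to another form a set of codimension at least two. So for general $g$, no member of the translated chain has
a one-dimensional component in the zero locus of $\phi$.

By $(*)$ and Step 2, we may replace $gZ$ by a plane curve, and then move this curve into $H$. The claim follows from Step 3.

\sssec{Step 5}

We finish as in \cite{GL1}; see also \cite[Sect.~9.4]{HL}. For large $m'$, a general map $\CO(-m')^{r-1}\to F$ drops rank
only in codimension at least two. Its cokernel is then torsion-free. So we have an exact sequence
$$0\to\CO(-m')^{r-1}\to F\overset{\phi}\longrightarrow I_Z(k)\to0,\qquad k=c_1+(r-1)m',$$
with $\dim Z\le1$. We have a similar sequence for $F'$, with the same $m'$ and $k$, and with data $\phi',Z'$.

Replace $F'$ by a general translate. By Steps 2 and 4,
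$$F\approx F\la\phi,Z'\ra\quad\text{and}\quad F'\approx F'\la\phi',Z\ra.$$
Both sheaves on the right are extensions of $(I_Z\cap I_{Z'})(k)$ by $\CO(-m')^{r-1}$. They are joined by a line in the
corresponding $\Ext^1$, so they are equivalent by Step 2. \qed

\section{The coprime case}

\ssec{A normal form}

Assume that $\gcd(r,c_1)=1$. Then there are no critical subsheaves, and all $\mu$-semistable sheaves are $\mu$-stable.
So $[S]$ is defined for every stable $S$ with $N(S)\ge0$. Lemmas \ref{l:invariance} and \ref{l:kernels} hold with $0$ in place of $r^4$.

We shall reach a plane curve without spending any points.

\begin{prop} \label{p:normal form}
There are a bounded family of stable sheaves $F$ and a bounded set of integers $d$ such that, for all $c_2$ and $c_3$, every
connected component of $M$ has the form $[F]$ or $[F\la\phi,C\ra]$. Here $\phi:F\to\CO_H(-d)$ is surjective and $C\subset H$ is a curve.
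\end{prop}

\sssec{Deduction of Theorem \ref{t:coprime}}

The sheaves $F$ and the pairs $(F,\phi)$ are covered by finitely many irreducible flat families. Since $\phi$ is surjective,
the sheaves $F\la\phi,C\ra$ vary flatly. So for given $c_2$ and $c_3$, each family accounts for at most one component. This proves (b).

For large $c_2$ the form $[F]$ does not occur. Choose one pair in each family, and apply Proposition \ref{p:independence}
and \eqref{e:RR}. This proves (a). \qed

\ssec{Proof of Proposition \ref{p:normal form}}

By Lemma \ref{l:fixed}, the component is $[S]$ for a full $B$-equivariant stable sheaf $S$. Its hull $E$ lies in a bounded family.

\sssec{Step 1}

We first arrange that $x^bE\subset S$ for a bounded $b$.

A minimal multigraded presentation of $\Gamma_*(E)$ has bounded size, and its entries are scalar multiples of monomials of
bounded degree. Since $E$ is indecomposable, the multidegrees of the generators differ by bounded amounts. So in
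Sect.~\ref{ss:distraction}, after dividing by a power of $x$, we may assume that $E_\alpha$ is independent of $\alpha_1$ for
$\alpha_1\ge b$, where $b\geq 1$ is bounded. Replace \eqref{e:p alpha} by
$$q_\alpha=x^{\min(\alpha_1,b)}\,y^{\alpha_2}z^{\alpha_3}w^{\alpha_4}\prod_{1\le i\le\alpha_1-b}(x-itw).$$
Then $E_t=E$. The quotient $E/S_t$ is killed by a power of $y$, and by $x^b\prod_{1\le i\le n}(x-itw)$ for large $n$.

Fix $t\neq0$. The homotheties of $\BP^3-H$ with a general center belong to $B$, so they act on $\Quot(E)$. Let $S'$ be the
limit of $S_t$ as they expand. The lines $\{x=itw,\ y=0\}$, $0\le i\le n$, have distinct limits, and the planes $\{x=itw\}$ tend to $H$.
By flatness, $E/S'$ is killed by $x^b$ at the generic point of $L$, and by $x$ at the generic points of the other limit lines.

So $S'$ has finite colength in $S'+x^bE$. Degenerate the latter to a $B$-fixed point of $\Quot(E/x^bE)$, and make the result full.
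This is our new $S$.

\sssec{Step 2}

Let $\pi:\{x^b=0\}\to\BP^2$ be the finite map given by $(y:z:w)$. The sheaves
$$\CV=\pi_*(S/x^bE)\subset\CV_0=\pi_*(E/x^bE)$$
are torsion-free of rank $rb$, and are $B_2$-equivariant. The generic splitting type $(a_i)$ of $\CV$ is bounded above.

Let $\Psi:\BN\to\BN$ be a function with $\Psi(k)\ge k+2$, to be specified in Step 3. By the pigeonhole principle, one of the
first $rb+1$ terms $k$ of the sequence $0,\Psi(0),\Psi(\Psi(0)),\dots$ has the property that no $a_i$ lies strictly between $-\Psi(k)$ and $-k$.

Let $\CV'\subset\CV$ be the Grauert--M\"ulich subsheaf that corresponds to the $a_i\ge-k$. It is $B_2$-stable. It is also
stable under $x$, because any map $\CV'\to(\CV/\CV')(1)$ vanishes on a general line. So
$$\CV'=\pi_*(A/x^bE)\quad\text{for a sheaf}\quad x^bE\subset A\subset S.$$

The sheaf $A$ lies in a family that is bounded in terms of $k$. Indeed, $\CV'^{**}$ is bounded by Lemma \ref{l:hull}(b).
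Further, $\CV'^{**}/\CV'$ embeds in $\CV_0^{**}/\CV_0$, because $\CV/\CV'$ and $\CV_0/\CV$ have no subsheaves of finite length.
So the subsheaf $A\subset E$ has only finitely many possible Hilbert polynomials.

If $A=S$, we are done. Otherwise $G=S/A$ is pure of dimension two, and $\pi_*G$ has splitting type at most $-\Psi(k)$.

\sssec{Step 3}

Let $\overline G\supset G$ be the quotient of $E/A$ by its maximal subsheaf of dimension at most one. That subsheaf is
supported on $L$, so it is killed by some $y^l$. Hence $y^l\overline G$ embeds in $E/A$.

Let $W$ be the space of translation-invariant sections of $\pi_*G$ over $\{y\ne0\}$, where $G=\overline G$. By
Lemma \ref{l:hull}(a) applied to $\pi_*\overline G$, there is $d$ such that $y^dW$ consists of sections of $(y^l\overline G)(d)$.
We may also assume that $H^1(A(d))=0$. Both $l$ and $d$ can be chosen in terms of $k$ alone.

Multiplication by $x/y$ is a nilpotent operator on $W$. Let $v_1,\dots,v_c$ generate its Jordan blocks, of sizes $b_i\le b$.
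The sections $y^dv_i$ generate a subsheaf
$$G_0\simeq\bigoplus_{i=1}^c\CO_{b_iH}(-d)\subset y^l\overline G,$$
and $\pi_*G_0$ contains $y^{d+b}W\otimes\CO$. By Lemma \ref{l:hull}(a), $\pi_*G$ is contained in $y^{\Psi(k)-rb}W\otimes\CO$.
We choose $\Psi(k)\ge d+b+rb$. Then $G\subset G_0$. With $\Psi$ fixed, $k$, $d$ and $A$ are bounded.

Let $F\subset E$ be the preimage of $G_0\subset E/A$. It lies in a bounded family, and it is stable because it equals $E$ off $L$.
The preimage of $G$ in $F$ is stable for the same reason. Like $S$, it is an extension of $G$ by $A$, so the two are joined
by a line in $\Ext^1(G,A)$. We may therefore assume that $S$ is the preimage of $G$ under $F\to G_0$.

\sssec{Step 4}

Lift the generators of $G_0$ to sections $s_i$ of $F(d)$, and put $e_i=x^{b_i}s_i\in H^0(A(d+b_i))$. For non-zero forms $f_i$ of degrees $b_i$, put
$$F_f=\Bigl(A\oplus\bigoplus_i\CO(-d)s_i\Bigr)\Big/\bigl(f_is_i-e_i\bigr).$$
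These sheaves form a flat family of extensions of $\bigoplus_i(\CO/f_i)(-d)$ by $A$. They are stable for $f$ in an open
neighborhood $\Omega$ of $(x^{b_i})$. For $f\in\Omega$ and subschemes $Z_i\subset\{f_i=0\}$ of dimension at most one, the
kernel of $F_f\to\bigoplus\CO_{Z_i}(-d)$ is stable. It varies flatly with $f$ and the $Z_i$.

Degenerate $G$ in $\Quot(G_0)$ to a point fixed by $B$ and by the torus that scales the summands. This brings $S$ to the
above form, with $f_i=x^{b_i}$ and $B$-invariant $Z_i$. Discarding embedded and isolated points of the $Z_i$ does not change
the component, and we do so. We then make three moves.

First, apply Sect.~\ref{ss:distraction} to the monomial ideals of the $Z_i$. They become reduced unions of lines, and $f_i$
becomes $\prod_{0\le a<b_i}(x-atw)$.

Second, translate the pairs $(Z_i,f_i)$ independently by general elements of $\GL_4$, rescaling $f_i$ so that $x^{b_i}$ keeps the coefficient $1$.

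Third, substitute $(x,\tau y,\tau z,\tau w)$ for $(x,y,z,w)$, and let $\tau\to0$. Then $f_i$ returns to $x^{b_i}$. Up to
points, the $Z_i$ become curves $C_i\subset H$ without common components.

Each move takes place in an irreducible family, and both its ends lie over $\Omega$. So our component is that of the kernel of
$$F\to\CO_H(-d)^c\to\bigoplus_i\CO_{C_i}(-d).$$

\sssec{Step 5}

Insert a constant $c\times c$ matrix between the two arrows. The composition has finite cokernel as long as no row of the
matrix is zero. By Lemma \ref{l:kernels}(b), we may pass from the identity matrix to the one whose rows all equal
$(1,0,\dots,0)$. The kernel becomes $F\la\phi,C\ra$, where $\phi$ is the first component of $F\to\CO_H(-d)^c$ and $C=\sum C_i$. \qed

\end{document}
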